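\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{sat}{Theorem}[section]
\newtheorem{lem}[sat]{Lemma}
\newtheorem{prop}[sat]{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem*{bem}{Remark}
\numberwithin{equation}{section}

\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\BB}{\mathbb B}
\newcommand{\BE}{\mathbb E}
\newcommand{\CB}{\mathcal B}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[A minimum principle for harmonic extensions]{A minimum principle for harmonic extensions of quasiregular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pankka and Souto that, for $n\ge2$, non-constant quasiregular maps $\BS^n\to\BS^n$ are boundary values of harmonic maps $\BH^{n+1}\to\BH^{n+1}$. The main estimate comes from the second derivative test applied to one explicit integral.
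\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 2$. A \emph{quasiregular} map $f\colon\BS^n\to\BS^n$ is a continuous map of Sobolev class $W^{1,n}$ whose differential satisfies, for some $K\ge1$,
\begin{equation}\label{eq-K}
\norm{Df}^n\le K\det Df\quad\text{almost everywhere.}
\end{equation}
We regard $\BS^n$ as the ideal boundary of hyperbolic space $\BH^{n+1}$. The purpose of this note is to give a simple proof of the following result of Pankka and Souto \cite{PS}.

\begin{sat}\label{harmonic}
For $n\ge2$, every non-constant quasiregular map $f\colon\BS^n\to\BS^n$ extends continuously to a harmonic map $H_f\colon\BH^{n+1}\to\BH^{n+1}$. Moreover, $H_f$ can be chosen so that its distance to the barycentric extension $F_f$ of $f$ is bounded in terms of $n$ and $K\cdot\deg f$ alone.
\end{sat}

For homeomorphisms, the problem goes back to conjectures of Schoen \cite{Schoen} and Li--Wang \cite{LW}. These were settled by Markovic \cite{M1,M2}, Lemm--Markovic \cite{LM} and Benoist--Hulin \cite{BH}. Pankka and Souto adapt the argument of \cite{BH}. To do so they show that $F_f$ has bounded first and second derivatives, does not collapse sets of large visual measure, and expands linearly in most directions. This in turn requires a compactness theorem for quasiregular maps, information on the branch set, and modulus estimates. Later, To\v si\'c \cite{Tosic} and Riestenberg--Smillie \cite{RS} found general criteria for a map to lie at bounded distance from a harmonic one, and the criterion of \cite{RS} simplifies the proof of the Benoist--Hulin theorem; see also \cite{MY} for the disk. To obtain Theorem \ref{harmonic} from either criterion one would still have to prove that $F_f$ is coarsely Lipschitz and expands in a suitable averaged sense.

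Like \cite{BH,PS}, we solve the Dirichlet problem on large balls and pass to a limit, and like \cite{PS} we take $F_f$ as boundary data. The difference lies in the uniform estimate for a solution $h$. The arguments in \cite{BH,PS,RS} study $h$ on a large ball around the point where it is farthest from the given map. We only compute at one point, but we replace the distance $d_\BH(y,F_f(x))$ by the integral
\[
W(x,y)=\int_{\BS^n}\norm{Df}_{x,y}^{\,s}\,d\vol_x .
\]
Here $s>0$ is small, $\vol_x$ is the visual measure seen from $x$, and $Df$ is measured using the visual metrics of $x$ in the source and of $y$ in the target. Normalised by $W(x,y)$, the integrand defines a probability measure on $\BS^n$. Pushing it forward by $f$ and looking at the result from $y$, we get a random unit vector at $y$. The theorem follows from two facts:
\begin{enumerate}
\item $W(x,y)$ is comparable to $e^{-s\,d_\BH(y,F_f(x))}$, and up to a constant factor it bounds the variance of this random vector.
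\item If $h$ is harmonic, then at a local minimum of $x\mapsto W(x,h(x))$ the variance is at least $(s/6n)^2$.
\end{enumerate}
These are Proposition \ref{prop-size} and Proposition \ref{prop-minimum}. The first comes from the Sobolev inequality and the degree formula, and the second from differentiating twice under the integral sign. We need no Lipschitz or expansion estimate for $F_f$, no boundary estimate for $h$, and none of the structure theory of quasiregular maps, not even their discreteness. About harmonic maps we quote only the two classical facts stated in Section \ref{sec-harmonic}, which are also used in \cite{BH,PS}.

\begin{bem}
The barycentric extension and the technique of differentiating averages of Busemann functions are due to Douady--Earle \cite{DE} and Besson--Courtois--Gallot \cite{BCG}. Integrals similar to $W$, with exponents $p\ge1$, underlie Biswas's $p$-barycenter extensions of M\"obius maps \cite{Biswas}. The iteration in Section \ref{sec-quasiregular} is the hole-filling trick of Widman \cite{Widman}, applied to level sets in the manner of De Giorgi.
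\end{bem}

Section \ref{sec-harmonic} deduces Theorem \ref{harmonic} from (1) and (2). Section \ref{sec-quasiregular} contains the estimate on quasiregular maps that we need, and Section \ref{sec-BCG} recalls the construction of $F_f$. We prove (1) and (2) in Section \ref{sec-proofs}.

\section*{Notation}

We use the Poincar\'e model. Thus $\BH^{n+1}$ is the open unit ball of $\BR^{n+1}$, with origin $o$, closure $\bar\BH^{n+1}$ and hyperbolic distance $d_\BH$. The orthonormal frame $\frac12(1-|x|^2)\partial_i$ identifies each tangent space $T_x\BH^{n+1}$ with euclidean $\BR^{n+1}$. The Busemann function of $\theta\in\BS^n$ and the unit vector at $x$ pointing to $\theta$ are
\begin{equation}\label{eq-busemann}
B_\theta(x)=\log\frac{|\theta-x|^2}{1-|x|^2},\qquad
v_\theta(x)=(1-|x|^2)\frac{\theta-x}{|\theta-x|^2}-x .
\end{equation}
With respect to the hyperbolic metric we have the standard formulas
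\begin{equation}\label{eq-hessian}
\nabla B_\theta=-v_\theta,\qquad
\Hess B_\theta(e,e)=|e|^2-\langle e,v_\theta\rangle^2,\qquad
\Delta B_\theta=n .
\end{equation}

Let $g_o$ be the round metric on $\BS^n$ and $\vol$ its volume, normalised to have total mass $1$. Integrals are over $\BS^n$, and with respect to $\vol$ unless another measure is shown. The visual metric and the visual probability measure of $x\in\BH^{n+1}$ are
\[
g_x=e^{-2B_\theta(x)}g_o,\qquad d\vol_x(\theta)=e^{-nB_\theta(x)}\,d\vol(\theta).
\]
An isometry $\gamma$ of $\BH^{n+1}$ carries $g_x$, $\vol_x$ and $v_\theta(x)$ to $g_{\gamma x}$, $\vol_{\gamma x}$ and $v_{\gamma\theta}(\gamma x)$.

Throughout, $f\colon\BS^n\to\BS^n$ is a non-constant quasiregular map satisfying \eqref{eq-K}, and $\Lambda=K\cdot\deg f$. The operator norm of $Df$ from $g_x$ to $g_y$ is
\[
\norm{Df(\theta)}_{x,y}=e^{B_\theta(x)-B_{f(\theta)}(y)}\norm{Df(\theta)} .
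\]
The letter $C$ stands for positive constants which depend only on $n$ and $\Lambda$ and may change from line to line.

\section{Harmonic extension}\label{sec-harmonic}

The barycentric extension $F_f\colon\BH^{n+1}\to\BH^{n+1}$ is a smooth map which extends $f$ continuously; see Lemma \ref{lem-barycenter}. Given $s\in(0,\frac12]$ and $x,y\in\BH^{n+1}$, set
\begin{equation}\label{eq-W}
\begin{split}
W(x,y)&=\int\norm{Df}_{x,y}^s\,d\vol_x\\
&=\int e^{-sB_{f(\theta)}(y)-(n-s)B_\theta(x)}\,\norm{Df(\theta)}^s\,d\vol(\theta).
\end{split}
\end{equation}
The function $\norm{Df}^s$ is integrable and, as $f$ is not constant, it is not almost everywhere zero. The derivatives of the exponential factor in $(x,y)$ are locally bounded, uniformly in $\theta$. So $W$ is positive and smooth, and can be differentiated under the integral sign. Consider the probability measure
\[
d\mu_{x,y}=W(x,y)^{-1}\norm{Df}_{x,y}^s\,d\vol_x ,
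\]
and let $\sigma(x,y)\ge0$ be the standard deviation of $\theta\mapsto v_{f(\theta)}(y)$ with respect to it:
\begin{equation}\label{eq-sigma}
\sigma(x,y)^2=\min_{e\in T_y\BH^{n+1}}\int|v_{f(\theta)}(y)-e|^2\,d\mu_{x,y}(\theta).
\end{equation}
The minimum is attained when $e$ is the mean. The following two propositions are proved in Section \ref{sec-proofs}.

\begin{prop}\label{prop-size}
There are $s\in(0,\frac12]$ and $L\ge1$, depending only on $n$ and $\Lambda$, such that for all $x,y\in\BH^{n+1}$
\[
L^{-1}\le e^{s\,d_\BH(y,F_f(x))}\,W(x,y)\le L
\qquad\text{and}\qquad
\sigma(x,y)^2\le L\cdot W(x,y).
\]
\end{prop}

\begin{prop}\label{prop-minimum}
Let $s\in(0,\frac12]$, and let $h$ be a harmonic map from an open subset of $\BH^{n+1}$ to $\BH^{n+1}$. If $z\mapsto W(z,h(z))$ has a local minimum at $x$, then
\[
\sigma(x,h(x))\ge\frac{s}{6n}.
\]
\end{prop}

We also need Hamilton's solution of the Dirichlet problem \cite{Hamilton}, and the compactness property which follows from Cheng's gradient estimate \cite{Cheng} and elliptic regularity. Write $\BB_R$ for the closed hyperbolic ball of radius $R$ about $o$.

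\begin{fact}\label{fact-dirichlet}
For every smooth map $F\colon\BB_R\to\BH^{n+1}$ there is a continuous map $h\colon\BB_R\to\BH^{n+1}$ which is smooth and harmonic in the interior and equals $F$ on $\partial\BB_R$.
\end{fact}

\begin{fact}\label{fact-compact}
Let $h_R\colon\BB_R\to\BH^{n+1}$, $R=1,2,\dots$, be harmonic maps which are uniformly bounded on each compact subset of $\BH^{n+1}$. Then a subsequence converges locally uniformly to a harmonic map $\BH^{n+1}\to\BH^{n+1}$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{harmonic}]
Take $s$ and $L$ from Proposition \ref{prop-size}. Let $h_R$ be the harmonic map on $\BB_R$ with boundary values $F_f$, and let $x_R$ be a point where $w(x)=W(x,h_R(x))$ attains its minimum over $\BB_R$.

If $x_R\in\partial\BB_R$, then $h_R(x_R)=F_f(x_R)$ and hence $w(x_R)\ge1/L$. If $x_R$ is an interior point, then the two propositions give
\[
w(x_R)\ge\frac{\sigma(x_R,h_R(x_R))^2}{L}\ge\frac{s^2}{36n^2L}.
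\]
In both cases $w\ge s^2/(36n^2L)$ on all of $\BB_R$. The upper bound for $W$ now yields
\[
d_\BH(h_R(x),F_f(x))\le\rho:=\frac1s\log\frac{36n^2L^2}{s^2}\qquad\text{for all }x\in\BB_R .
\]
Since $\rho$ does not depend on $R$, Fact \ref{fact-compact} provides a harmonic map $H_f$ with $d_\BH(H_f,F_f)\le\rho$ everywhere. The euclidean diameter of a hyperbolic ball of radius $\rho$ tends to $0$ as its center approaches $\BS^n$. Therefore $H_f$, like $F_f$, extends $f$ continuously.
\end{proof}

\section{Quasiregular maps}\label{sec-quasiregular}

In this section we bound the measure of the set where $f$ is close to a given point.

\subsection{Two inequalities}
For continuous $\varphi\colon\BS^n\to\BR$ we have the degree formula $\int(\varphi\circ f)\det Df=\deg f\int\varphi$. It is classical for smooth maps, and it passes to continuous $W^{1,n}$-maps because these can be approximated by smooth ones uniformly and in $W^{1,n}$ at the same time. With \eqref{eq-K} it gives
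\begin{equation}\label{eq-degree}
\int(\varphi\circ f)\,\norm{Df}^n\le\Lambda\int\varphi\qquad\text{for continuous }\varphi\ge0 .
\end{equation}
This is our only use of quasiregularity. Taking $\varphi=1$, we get
\begin{equation}\label{eq-moments}
\int\norm{Df}^q\le1+\Lambda\qquad\text{for }0<q\le n .
\end{equation}
We also use the Sobolev--Poincar\'e inequality \cite[Chapter 2]{Hebey}: if $u\in W^{1,1}(\BS^n)$ has mean $\bar u$, then
\begin{equation}\label{eq-sobolev}
\norm{u-\bar u}_{L^{n/(n-1)}}\le C\int|\nabla u| .
\end{equation}

\subsection{Preimages of small balls}

\begin{lem}\label{lem-hole}
Let $y\in\bar\BH^{n+1}$ and $a(r)=\vol\{|f-y|\le r\}$. Then for all $r>0$
\[
\bigl(1-a(2r)\bigr)\,a(r)^{1-\frac1n}\le C\,\bigl(a(2r)-a(r)\bigr)^{1-\frac1n}.
\]
In particular, every fiber of $f$ has measure zero.
\end{lem}

\begin{proof}
Choose a smooth function $\chi\colon\BR^{n+1}\to[0,1]$ with $\chi(\xi)=1$ for $|\xi-y|\le r$, with $\chi(\xi)=0$ for $|\xi-y|\ge2r$, and with $|\nabla\chi|\le2/r$. Put $u=\chi\circ f$. By the chain rule and \eqref{eq-degree},
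\[
\int|\nabla u|^n\le\Lambda\int|\nabla\chi|^n\le\Lambda\,(2/r)^n\vol\{\xi\in\BS^n:|\xi-y|\le2r\}\le C .
\]
Since $\nabla u$ vanishes outside $\{r<|f-y|<2r\}$, H\"older's inequality gives
\[
\int|\nabla u|\le C\bigl(a(2r)-a(r)\bigr)^{1-\frac1n}.
\]
On the other hand $\bar u\le a(2r)$, so $u-\bar u\ge1-a(2r)$ on a set of measure $a(r)$. The inequality now follows from \eqref{eq-sobolev}.

Letting $r\to0$ we find that $a(0)=\vol(f^{-1}(y))$ is $0$ or $1$. It is not $1$ because $f$ is continuous and non-constant.
\end{proof}

When $f$ has mean zero as a map to $\BR^{n+1}$, the lemma can be iterated with uniform constants.

\begin{lem}\label{lem-integral}
There is $s\in(0,\frac12]$, depending only on $n$ and $\Lambda$, with the following property. If $\int f=0$, then for all $y\in\BH^{n+1}$ and $0\le p\le3s$ the integral
\[
I_p(y)=\int\frac{\norm{Df}^s}{|f-y|^{p}}
\]
satisfies $C^{-1}\le I_p(y)\le C$.
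\end{lem}

\begin{proof}
Let $a(r)$ be as in Lemma \ref{lem-hole}. Since $\int f=0$ and $|f-y|\le2$,
\[
1\le1+|y|^2=\int|f-y|^2\le\tfrac14+4\bigl(1-a(\tfrac12)\bigr).
\]
Thus $1-a(2r)\ge\frac3{16}$ for $r\le\frac14$. For these $r$, Lemma \ref{lem-hole} gives $a(r)\le M(a(2r)-a(r))$ with $M=M(n,\Lambda)\ge1$. Equivalently,
\[
a(r)\le2^{-\alpha}a(2r),\qquad\text{where }\alpha=\log_2(1+1/M)\in(0,1].
\]
By iteration, $a(r)\le(4r)^\alpha$ for all $r>0$, the bound being trivial for $r\ge\frac14$. Hence
\[
\int|f-y|^{-\alpha/2}=\int_0^\infty a(t^{-2/\alpha})\,dt\le\int_0^\infty\min\{1,4t^{-2}\}\,dt=4 .
\]
Set $s=\alpha/12$. Then $2p\le\alpha/2$, so $\int|f-y|^{-2p}\le5$. The Cauchy--Schwarz inequality and \eqref{eq-moments} give the upper bound $I_p(y)^2\le5(1+\Lambda)$.

For the lower bound, apply \eqref{eq-sobolev} to the coordinates of $f$ and use Cauchy--Schwarz once more:
\[
1=\int|f|\le C\int\norm{Df}\le C\Bigl(\int\norm{Df}^s\Bigr)^{1/2}\Bigl(\int\norm{Df}^{2-s}\Bigr)^{1/2}.
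\]
The last factor is bounded by \eqref{eq-moments}. So $I_p(y)\ge2^{-p}\int\norm{Df}^s\ge C^{-1}$.
\end{proof}

\section{Barycentric extension}\label{sec-BCG}

We need only the qualitative properties of the barycentric extension. They are well known \cite{DE,BCG}, and we include the proof for completeness. For $x,y\in\BH^{n+1}$ let
\[
G(x,y)=\int v_{f(\theta)}(y)\,d\vol_x(\theta).
\]

\begin{lem}\label{lem-barycenter}
For each $x\in\BH^{n+1}$ there is exactly one point $F_f(x)\in\BH^{n+1}$ with $G(x,F_f(x))=0$. The map $F_f$ is smooth, and $F_f(x)\to f(\theta)$ as $x\to\theta\in\BS^n$.
\end{lem}

\begin{proof}
Formula \eqref{eq-busemann} defines $v_\eta(y)$ as a unit vector depending continuously on the pair of distinct points $\eta\in\BS^n$, $y\in\bar\BH^{n+1}$. It equals $-y$ when $|y|=1$.

The vector field $-G(x,\cdot)$ is the gradient of $\CB_x=\int B_{f(\theta)}\,d\vol_x(\theta)$. The fibers of $f$ are null sets by Lemma \ref{lem-hole}, and this has two consequences. First, by \eqref{eq-hessian}, the Hessian of $\CB_x$ is positive definite. Second, by dominated convergence, $G(x,y)\to-\xi$ as $y\to\xi\in\BS^n$, so $\CB_x$ is radially increasing near $\BS^n$. Hence $\CB_x$ attains a minimum, which is non-degenerate and is its only critical point. This point $F_f(x)$ depends smoothly on $x$ by the implicit function theorem.

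If the last claim fails, there are points $x_m\to\theta$ such that $F_f(x_m)$ converges to some $y\in\bar\BH^{n+1}$ other than $f(\theta)$. The measures $\vol_{x_m}$ converge to the Dirac mass at $\theta$, and $f$ is continuous. So $0=G(x_m,F_f(x_m))$ converges to the unit vector $v_{f(\theta)}(y)$, which is absurd.
\end{proof}

By uniqueness, $F_{\gamma'\circ f\circ\gamma}=\gamma'\circ F_f\circ\gamma$ for all orientation preserving isometries $\gamma,\gamma'$ of $\BH^{n+1}$. Also, since $v_\eta(o)=\eta$, we have $F_f(o)=o$ if and only if $\int f=0$.

\section{Proofs of the propositions}\label{sec-proofs}

\subsection{The size of $W$}

\begin{proof}[Proof of Proposition \ref{prop-size}]
Let $s$ be given by Lemma \ref{lem-integral}. Choose orientation preserving isometries with $\gamma(o)=x$ and $\gamma'(F_f(x))=o$. They act conformally on $\BS^n$, so $\tilde f=\gamma'\circ f\circ\gamma$ satisfies \eqref{eq-K} with the same $K$ and has the same degree as $f$. The functions $W$ and $\sigma$ are defined in terms of visual metrics, visual measures and the vectors $v_\theta$. Their values for $f$ at $(x,y)$ are thus their values for $\tilde f$ at $(o,\gamma'y)$. We may therefore assume that $x=o$ and $F_f(o)=o$. Then $\int f=0$, and Lemma \ref{lem-integral} applies.

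Put $\varepsilon=1-|y|^2$. By \eqref{eq-busemann} and \eqref{eq-W},
\[
W(o,y)=\varepsilon^sI_{2s}(y),\qquad
d\mu_{o,y}=\frac{1}{I_{2s}(y)}\,\frac{\norm{Df}^s}{|f-y|^{2s}}\,d\vol .
\]
Since $\varepsilon\,e^{d_\BH(y,o)}=(1+|y|)^2$ lies between $1$ and $4$, the first assertion follows.

For the second, take $e=-y$ in \eqref{eq-sigma}. By \eqref{eq-busemann} we have $|v_{f(\theta)}(y)+y|=\varepsilon/|f(\theta)-y|$. This number is at most $2$, so its square is at most $4$ times its $s$-th power. Consequently
\[
\sigma(o,y)^2\le4\int\frac{\varepsilon^s}{|f-y|^s}\,d\mu_{o,y}
=4\varepsilon^s\,\frac{I_{3s}(y)}{I_{2s}(y)}\le C\cdot W(o,y).\qedhere
\]
\end{proof}

\subsection{The minimum principle}

\begin{proof}[Proof of Proposition \ref{prop-minimum}]
Put $t=n-s$, $y=h(x)$ and $\sigma=\sigma(x,y)$, and write $\BE$ for integration in $\theta$ against $\mu_{x,y}$. By \eqref{eq-W}, the function with a local minimum at $x$ is
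\[
w(z)=\int e^{-\phi_\theta(z)}\norm{Df(\theta)}^s\,d\vol(\theta),\qquad
\phi_\theta=s\,B_{f(\theta)}\circ h+t\,B_\theta .
\]
At the point $x$ we thus have
\begin{equation}\label{eq-test}
0=\frac{\nabla w}{w}=-\BE\,\nabla\phi_\theta,\qquad
0\le\frac{\Delta w}{w}=\BE\,|\nabla\phi_\theta|^2-\BE\,\Delta\phi_\theta .
\end{equation}
Consider the random unit vectors $X=v_\theta(x)$ and $Y=v_{f(\theta)}(y)$, with means $\bar X$ and $\bar Y$. Then $\BE|X-\bar X|^2\le1$ and $\BE|Y-\bar Y|^2=\sigma^2$. Let $A$ be the adjoint of $\frac st\,Dh(x)$, and let $\lambda$ be its Hilbert--Schmidt norm. As $h$ is harmonic, the Laplacian of $B_{f(\theta)}\circ h$ is the trace of the pull-back of $\Hess B_{f(\theta)}$ by $h$. So \eqref{eq-hessian} gives, at $x$,
\[
\nabla\phi_\theta=-t\,(AY+X),\qquad
\Delta\phi_\theta=nt+\frac{t^2}{s}\bigl(\lambda^2-|AY|^2\bigr).
\]

The first condition in \eqref{eq-test} says that $A\bar Y=-\bar X$. Hence $AY+X=A(Y-\bar Y)+(X-\bar X)$, and by Minkowski's inequality $\BE|AY+X|^2\le(\lambda\sigma+1)^2$. The second condition, divided by $t^2$, therefore implies
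\begin{equation}\label{eq-main}
(\lambda\sigma+1)^2\ge\frac nt+\frac Qs,\qquad\text{where }Q=\lambda^2-\BE|AY|^2\ge0 .
\end{equation}
Using $|A\bar Y|=|\bar X|\le1$, we also have
\[
Q=\lambda^2-|A\bar Y|^2-\BE|A(Y-\bar Y)|^2\ge(1-\sigma^2)\lambda^2-1 .
\]

We may assume that $\sigma\le\frac12$, since otherwise there is nothing to prove. If $\lambda\ge2$, then $s\le\frac12$ gives
\[
\frac Qs\ge2\bigl(\tfrac34\lambda^2-1\bigr)\ge\lambda^2\ge(\lambda\sigma+1)^2,
\]
contradicting \eqref{eq-main}. So $\lambda<2$, and \eqref{eq-main} yields
\[
1+6\sigma\ge(2\sigma+1)^2\ge\frac n{n-s}\ge1+\frac sn .
\]
That is, $\sigma\ge s/(6n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} Y. Benoist and D. Hulin, \emph{Harmonic quasi-isometric maps between rank one symmetric spaces}, Ann. of Math. 185 (2017), 895--917.

\bibitem{BCG} G. Besson, G. Courtois and S. Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. 5 (1995), 731--799.

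\bibitem{Biswas} K. Biswas, \emph{Hyperbolic $p$-barycenters, circumcenters, and Moebius maps}, arXiv:1711.02559.

\bibitem{Cheng} S.-Y. Cheng, \emph{Liouville theorem for harmonic maps}, in Geometry of the Laplace operator, Proc. Sympos. Pure Math. 36, Amer. Math. Soc., 1980, 147--151.

\bibitem{DE} A. Douady and C. J. Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. 157 (1986), 23--48.

\bibitem{Hamilton} R. S. Hamilton, \emph{Harmonic maps of manifolds with boundary}, Lecture Notes in Math. 471, Springer, 1975.

\bibitem{Hebey} E. Hebey, \emph{Nonlinear analysis on manifolds: Sobolev spaces and inequalities}, Courant Lecture Notes in Math. 5, 1999.

\bibitem{LM} M. Lemm and V. Markovic, \emph{Heat flows on hyperbolic spaces}, J. Differential Geom. 108 (2018), 495--529.

\bibitem{LW} P. Li and J. Wang, \emph{Harmonic rough isometries into Hadamard space}, Asian J. Math. 2 (1998), 419--442.

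\bibitem{M1} V. Markovic, \emph{Harmonic maps between 3-dimensional hyperbolic spaces}, Invent. Math. 199 (2015), 921--951.

\bibitem{M2} V. Markovic, \emph{Harmonic maps and the Schoen conjecture}, J. Amer. Math. Soc. 30 (2017), 799--817.

\bibitem{MY} G. Martin and C. Yao, \emph{Integrable distortion I: Weil--Petersson circle homeomorphisms and the Schoen conjecture}, arXiv:2610.25580.

\bibitem{PS} P. Pankka and J. Souto, \emph{Harmonic extensions of quasiregular maps}, arXiv:1711.08287.

\bibitem{RS} J. M. Riestenberg and P. Smillie, \emph{Harmonic maps to Hadamard spaces and a universal higher Teichm\"uller space}, arXiv:2511.11469.

\bibitem{Schoen} R. Schoen, \emph{The role of harmonic mappings in rigidity and deformation problems}, in Complex geometry (Osaka, 1990), Dekker, 1993, 179--200.

\bibitem{Tosic} O. To\v si\'c, \emph{Harmonic projections in negative curvature II: large convex sets}, arXiv:2310.05796.

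\bibitem{Widman} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.

\end{thebibliography}

\end{document}
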